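\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.05in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Dp}{\Delta_p}
\newcommand{\pc}{p_{\mathrm c}}
\newcommand{\capc}{\operatorname{cap}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\bal}{\widehat u}
\newcommand{\upperH}{\overline H}
\newcommand{\lowerH}{\underline H}

\begin{document}
\title{A short proof of Wiener's criterion\\ for the $p$-parabolic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
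\maketitle

\begin{abstract}
Avelin and Parviainen recently determined the regular boundary points of an
arbitrary bounded open subset of $\R^{n+1}$ for $u_t=\Dp u$, where $n\ge2$,
$p>2n/(n+1)$ and $p\ne2$. We give a short proof of their Wiener criterion,
both for capacitary potentials and for intrinsic capacities. The proof works
with solutions generated by bounded sources. Its lower bound comes from
Aleksandrov reflection and covers both ranges of $p$ at once. For $p>2$, the
main step of the upper bound is an induction over annuli based on $L^1$
contraction. Harnack inequalities are not needed.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the Dirichlet problem for
\begin{equation}\label{eq:pde}
 u_t=\Dp u=\operatorname{div}(|\nabla u|^{p-2}\nabla u)
\end{equation}
in a bounded open set $\Theta\subset\R^{n+1}$. A point of $\partial\Theta$ is
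called regular when, for all continuous data, the Perron solution converges
there to the boundary value. Avelin and Parviainen~\cite{AP} found a Wiener
criterion for regularity that applies to every such $\Theta$ when
\[
 n\ge2,\qquad p\in(\pc,2)\cup(2,\infty),\qquad \pc=\frac{2n}{n+1}.
\]
We assume this range throughout, and we reprove both forms of the criterion
by a much shorter argument.

\paragraph{Potentials on prescribed cylinders.}
Let $0\in\partial\Theta$ and $E=\R^{n+1}\setminus\Theta$. Write $B_r(y)$ for
spatial balls and $B_r=B_r(0)$. With $s_j=2^{-j}$, $I_j=[-4s_j,-2s_j]$ and
$R_j=s_j^{1/(2p)}$, let
\[
 K_j=E\cap(\overline B_{R_j}\times I_j),\qquad
 Q_j=B_{2R_j}\times(-5s_j,s_j).
\]
The symbol $\bal^a_{K,Q}$ denotes the balayage of $a\ind_K$ in the cylinder
$Q$, recalled in Definition~\ref{def:balayage}.

\begin{theorem}[{\cite[Theorem~1.1]{AP}}]\label{thm:potential}
The origin is regular for $\Theta$ if and only if
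\[
 \sum_{j=1}^\infty\frac{\bal^a_{K_j,Q_j}(0,0)}{a}=\infty
 \qquad\text{for every }a>0.
\]
\end{theorem}

\paragraph{Intrinsic capacities.}
An increment $q>0$ and a duration $s_j$ determine a radius and a mass,
\begin{equation}\label{eq:scales}
 r_j(q)=(q^{p-2}s_j)^{1/p},\qquad
 m_j(q)=q\,r_j(q)^n=q^{\lambda/p}s_j^{n/p},\qquad \lambda=n(p-2)+p>0.
\end{equation}
Given $L>4$, put
\[
 K_{j,q}=E\cap(\overline B_{r_j(q)}\times I_j),\qquad
 Q_{j,q}=B_{8Lr_j(q)}\times(-5s_j,s_j).
\]
Let $\capc_a$ be the nonlinear parabolic capacity of~\cite{KKKP,MS} at height
$a$; its definition is recalled in Appendix~\ref{app:capacity}.

\begin{theorem}[{\cite[Theorem~1.2]{AP}}]\label{thm:intrinsic}
There are $L>4$ and $C_*>0$, depending only on $n,p$, such that the origin is
regular for $\Theta$ if and only if, for every $a>0$,
\[
 \sum_{j=1}^\infty\sup\bigl(\{q\in(0,a]:
 \capc_a(K_{j,q},Q_{j,q})>C_*m_j(q)\}\cup\{0\}\bigr)=\infty.
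\]
\end{theorem}

The paper~\cite{AP} also contains an independent theorem on resolutivity and
several geometric applications. We do not treat these.

\subsection{Relation to earlier work}

For the elliptic $p$-Laplacian, the Wiener criterion is due to
Maz'ya~\cite{Maz} and to Kilpel\"ainen and Mal\'y~\cite{KM}. For the heat
equation there are the criteria of Landis~\cite{Landis} and of Evans and
Gariepy~\cite{EG}. The Perron method for~\eqref{eq:pde} was introduced
in~\cite{KL}, and~\cite{BBGP} describes regularity by families of barriers.

We use no result of~\cite{AP}, but we keep its overall plan and several of
its ideas. These are the intrinsic series, the accumulation of increments on
one superparabolic majorant, and the concluding Perron comparisons. For $p>2$
they also include lowering the height, splitting into inner and outer parts,
and estimating the inner parts by smoothing for differences. For $p<2$, our
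upper estimate is a condensed form of the iteration in
\cite[Lemmas~5.7, 5.12 and~5.13]{AP}. The proof becomes shorter through four
changes.
\begin{enumerate}[(1)]
\item Obstacles are replaced by bounded sources. A single bounded source
already lifts the solution to a given height on a compact set
(Lemma~\ref{lem:lift}). The proof of Theorem~\ref{thm:potential} therefore
involves no limits of penalizations or of Riesz measures, and it quotes no
theorem on capacities.
\item One reflection argument gives the lower bound for all $p$
(Lemma~\ref{lem:reflection}). It replaces the weak Harnack inequality, the
singular positivity estimates and the two persistence barriers of
\cite[Section~4]{AP}.
\item For $p>2$, the outer parts are handled by a short induction over annuli
(Theorem~\ref{thm:upper}). It replaces the gradient estimate, the flux
estimates and the propagation of growth norms in
\cite[Lemmas~5.8--5.11]{AP}.
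\item One greedy choice, as in Vitali's covering lemma, replaces the forward
and backward selections of cylinders.
\end{enumerate}

The techniques behind these changes are classical. Reflection was combined
with smoothing and conservation of mass by Aronson and Caffarelli~\cite{AC}
for the porous medium equation. Smoothing for differences goes back to
V\'eron~\cite{Veron}, and our proof of it by level sets is in the spirit
of~\cite{Porzio}. Lemma~\ref{lem:amplify} is a version for sources of the
comparison of capacities at two heights in~\cite[Lemma~6.4]{KKKP}. Deleting a
source from an annulus resembles the Poisson modification of Trudinger and
Wang~\cite{TW}. Other pointwise estimates in terms of the source, which we do
not use, appear in~\cite{LS,LSS}.

\subsection{Outline of the proof}

\paragraph{Sufficiency.}
By reflection, a solution generated in a small ball is larger near that ball
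than far from it. Its mass can neither escape quickly nor remain
concentrated, so it is bounded below near the origin. Consequently, each
increment $q$ that passes the capacity test raises a superparabolic majorant
by a fixed multiple of $q$. Along nested cylinders these gains add up, and a
divergent series forces the balayage of the complement to reach its full
height at the origin.

\paragraph{Necessity.}
If the series converges, each time slab of $E$ can be lifted to a fixed
height by a source with little mass in the relevant balls. For $p>2$, we
switch on the outer parts of these sources one annulus at a time, from the
outside inwards. At each stage the solution still vanishes on a smaller ball.
The inner parts then add at most a multiple of the series. For $p<2$, an
iteration forward in time gives the same bound. The resulting supersolution
is large on $E$ and small at the origin, which rules out regularity.

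\section{Superparabolic functions and Perron solutions}

Here we fix the terminology, which follows~\cite{BBGP}, and list the results
on~\eqref{eq:pde} that we quote. We write $A(\xi)=|\xi|^{p-2}\xi$,
$p'=p/(p-1)$ and $u(t)=u(\cdot,t)$. The constants $C,c>0$ depend only on
$n,p$. The letter $D$ always denotes a ball in $\R^n$ centered at the origin.

\subsection{Definitions}

A continuous weak solution of~\eqref{eq:pde} is called $p$-parabolic. A
function $v$ with values in $(-\infty,\infty]$ is superparabolic if it is
lower semicontinuous, is finite on a dense set, and obeys comparison with
$p$-parabolic functions on compactly contained space--time boxes. Then $-v$
is subparabolic. Continuous weak supersolutions are superparabolic
\cite[Lemma~2.7]{BBGP}.

For $g\in C(\partial\Theta)$, the upper class consists of the superparabolic
functions in $\Theta$ that are bounded below and have lower limit at least
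$g$ at every point of $\partial\Theta$. Its infimum is $\upperH g$. The lower
class consists of the negatives of the upper functions for $-g$, and its
supremum is $\lowerH g=-\upperH(-g)$. The origin is \emph{regular} if
$\upperH g(z)\to g(0)$ as $\Theta\ni z\to0$ for every such $g$. Replacing $g$
by $-g$ shows that $\lowerH$ gives the same notion.

\begin{definition}[Balayage]\label{def:balayage}
Let $Q=D\times(T_1,T_2)$, let $K\subset Q$ be compact, and let $a>0$. A
\emph{majorant} is a superparabolic function $v\ge0$ in $D\times(T_1,\infty)$
with $v\ge a$ on $K$. The reduced function is the infimum of all majorants,
and $\bal^a_{K,Q}$ is its lower semicontinuous regularization.
\end{definition}

\subsection{Quoted results}

\begin{description}[leftmargin=1.5em]
\item[Comparison {\cite[Theorem~2.4]{BBGP}}.] Let $v$ be superparabolic and
$u$ subparabolic in a bounded open set. If
$\infty\ne\limsup u\le\liminf v\ne-\infty$ at all boundary points with $t<T$,
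then $u\le v$ for $t<T$. In particular, $\lowerH g\le\upperH g$.
\item[Pasting {\cite[Lemma~2.9]{BBGP}}.] Let $v$ be superparabolic in an open
set $G\subset\Theta$ and let $k\in\R$. The function equal to $\min\{v,k\}$ in
$G$ and to $k$ in $\Theta\setminus G$ is superparabolic in $\Theta$, provided
that it is lower semicontinuous.
\item[Balayage {\cite[Lemma~2.17]{MS}}.] The function $\bal^a_{K,Q}$, which
takes values in $[0,a]$, is $p$-parabolic in $Q\setminus K$ and tends to zero
at the parabolic boundary of $Q$.
\end{description}

We also need two standard local upper bounds.

\begin{lemma}\label{lem:local}
Let $v$ be continuous on $\overline B_r(y)\times[t-\tau,t]$ and $p$-parabolic
in its interior.
\begin{enumerate}[(i)]
\item If $p>2$, $v\ge0$, and $\int_{B_r(y)}v(t')\,dx\le Sr^n$ for
$t-\tau\le t'\le t$, then
\[
 v(y,t)\le C(r^p/\tau)^{1/(p-2)}+C\tau r^{-p}S^{p-1}.
\]
\item If $\pc<p<2$, then
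\[
 v(y,t)\le C\tau^{-n/\lambda}
 \Bigl(\int_{B_r(y)}v_+(t-\tau)\,dx\Bigr)^{p/\lambda}
 +C(\tau/r^p)^{1/(2-p)}.
\]
\end{enumerate}
\end{lemma}

Part (i) is~\cite[Theorem~3.1(i)]{KP}; see also~\cite[Chapter~V]{DiB}. For
$v\ge0$, part (ii) is~\cite[Theorem~2.1 and Corollary~2.1]{BIV} and goes back
to~\cite{DH}. A signed $v$ lies below the $p$-parabolic function with
parabolic boundary values $v_+$, which exists by~\cite[Theorem~2.3]{BBGP}.

\section{Bounded sources and intrinsic capacity}

This section introduces the potentials of bounded sources and proves their
basic properties by direct testing. We then define capacity in these terms.

\subsection{Potentials of sources}

A \emph{source} is a bounded measurable function $f\ge0$ with compact support
in $D\times\R$. Its \emph{mass} is $\|f\|_1$. Its \emph{potential} $u=P_Df$
is the solution of
\[
 u_t-\Dp u=f\quad\text{in }D\times\R
\]
that vanishes on $\partial D\times\R$ and before the support of $f$. Since
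$W^{1,p}_0(D)\subset L^2(D)$, the theory of monotone operators
\cite[Chapter~2]{Lions} gives a unique such $u$ in
$C(\R;L^2(D))\cap L^p_{\rm loc}(\R;W^{1,p}_0(D))$. It is nonnegative and
bounded, and it is continuous on $\overline D\times\R$ by
\cite[Chapters~III and~IV]{DiB}. Thus $P_Df$ is superparabolic, and it is
$p$-parabolic off $\supp f$.

All tests below are justified by the usual regularization in time. Let $u,v$
be energy solutions in $D\times(t_1,t_2)$ with bounded right-hand sides
$f,g$, and let $(u-v)_+$ have zero lateral trace. Testing with
$\min\{(u-v)_+/\eta,1\}$ and letting $\eta\to0$ gives
\begin{equation}\label{eq:kato}
 \int_D(u-v)_+(t_2)\,dx\le\int_D(u-v)_+(t_1)\,dx
 +\int_{t_1}^{t_2}\!\!\int_{\{u>v\}}(f-g)\,dx\,dt.
\end{equation}
Hence $P_Df$ increases with $f$ and with $D$, and
\begin{equation}\label{eq:L1}
 \int_D(P_Dg-P_Df)(t)\,dx\le\int_{-\infty}^t\int_D(g-f)\,dx\,dt'
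 \qquad\text{if }f\le g.
\end{equation}
Testing the equation for $u=P_Df$ with $\min\{u,k\}$ gives
\begin{equation}\label{eq:energy}
 \iint_{\{u\le k\}}|\nabla u|^p\,dx\,dt\le k\|f\|_1\qquad(k>0).
\end{equation}

\begin{lemma}\label{lem:domination}
Let $f$ be a source supported in $Q=D\times(T_1,T_2)$ with $P_Df\le a$. If
$v\ge0$ is superparabolic in $Q$ and $v\ge a$ on $\supp f$, then $P_Df\le v$
in $Q$.
\end{lemma}
\begin{proof}
The inequality holds on $\supp f$. Since $v$ is lower semicontinuous, the
comparison principle applies in $Q\setminus\supp f$.
\end{proof}

\subsection{Sources with a prescribed height}

Let $\chi$ be a source and $a>0$. The term $\chi(a-u_+)_+$ is bounded and
nonincreasing in $u$, so the same existence theory applies when it is the
right-hand side. By~\eqref{eq:kato}, the solution lies between $0$ and $a$.
We obtain a function $u$ with
\begin{equation}\label{eq:reaction}
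 u=P_D\bigl(\chi(a-u)\bigr),\qquad 0\le u\le a.
\end{equation}
We shall also use the bump function
\begin{equation}\label{eq:bump}
 \phi(x)=(1-|x|^{p'})_+^{p'}.
\end{equation}
Its flux $A(\nabla\phi)=-(p')^{2(p-1)}(1-|x|^{p'})_+\,x$ is Lipschitz, so
$\Dp\phi$ is bounded.

\begin{lemma}[Lifting a compact set]\label{lem:lift}
Let $K\subset O\subset D\times\R$, with $K$ compact and $O$ open, and let
$0<a'<a$. There is a source $f$ supported in $O$ such that $P_Df\le a$
everywhere and $P_Df\ge a'$ on $K$.
\end{lemma}
\begin{proof}
Choose $\rho>0$ so that the union $S$ of the cylinders
$\overline B_\rho(y)\times[\tau-\rho,\tau+\rho]$, $(y,\tau)\in K$, lies in
$O$. For $(y,\tau)\in K$, the function
\[
 \varphi(x,t)=a'\phi\bigl((x-y)/\rho\bigr)\bigl(1-|t-\tau|/\rho\bigr)_+
\]
satisfies $\varphi_t-\Dp\varphi\le N(a-a')$, with $N>0$ independent of
$(y,\tau)$. Take $u$ from~\eqref{eq:reaction} with $\chi=N\ind_S$, and put
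$f=\chi(a-u)$. The set $\{\varphi>u\}$ lies in $S\cap\{u<a'\}$, where
$f\ge N(a-a')$. By~\eqref{eq:kato}, $\varphi\le u$. In particular,
$u(y,\tau)\ge a'$.
\end{proof}

\begin{lemma}[Trading height for mass]\label{lem:amplify}
For every $\Lambda\ge1$ there is $\theta_0=\theta_0(p,\Lambda)>0$ with the
following property. If $f$ is a source with $P_Df\le\theta_0a$, then there is
a source $g$ with
\[
 \supp g\subset\supp f,\qquad P_Dg\le a,\qquad \|g\|_1\ge\Lambda\|f\|_1.
\]
\end{lemma}
\begin{proof}
Put $u=P_Df$ and $F=\|f\|_1$. By~\eqref{eq:reaction}, there is $v\le a$ with
$v=P_Dg$ and $g=2\Lambda f(1-v/a)$. Then $\|g\|_1\le2\Lambda F$, and it
suffices to show that $\iint fv\le aF/2$. By~\eqref{eq:energy},
\[
 \iint|\nabla u|^p\le\theta_0aF,\qquad \iint|\nabla v|^p\le2\Lambda aF.
\]
Test the equation for $u$ with $v$ and the equation for $v$ with $u$, up to a
time $T$ after $\supp f$. Add the results and discard $\iint gu\ge0$. With
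\eqref{eq:L1} and H\"older's inequality, this gives
\begin{align*}
 \iint fv&\le\int_Du(T)v(T)\,dx
 +\iint\bigl(|\nabla u|^{p-1}|\nabla v|+|\nabla v|^{p-1}|\nabla u|\bigr)\\
 &\le aF\bigl(2\Lambda\theta_0+\theta_0^{1/p'}(2\Lambda)^{1/p}
 +\theta_0^{1/p}(2\Lambda)^{1/p'}\bigr).
\end{align*}
The last factor is at most $1/2$ when $\theta_0$ is small.
\end{proof}

\subsection{Smoothing}

\begin{lemma}\label{lem:smoothing}
Let $f\le g$ be sources that agree for $t>t_0$. If $p>2$ or $f=0$, then
\[
 (P_Dg-P_Df)(t_0+\tau)\le C\|g-f\|_1^{p/\lambda}\tau^{-n/\lambda}
 \quad\text{in }D\qquad(\tau>0).
\]
\end{lemma}
\begin{proof}
Put $u=P_Dg$, $v=P_Df$, $w=u-v$ and $F=\|g-f\|_1$; we may assume $F>0$. Under
either hypothesis, $(A(\nabla u)-A(\nabla v))\cdot\nabla w\ge c|\nabla w|^p$.
For $k\ge0$, let $z=(w-k)_+$ and
\[
 M(k,t)=\int_Dz(t)\,dx,\qquad Y(t)=\int_Dz(t)^2\,dx.
\]
For $t\ge t_0$, inequality~\eqref{eq:kato} shows that $M(k,t)$ is
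nonincreasing in $t$. Testing with $z$ gives $Y'\le-c\|\nabla z\|_p^p$. The
Gagliardo--Nirenberg inequality
\[
 \|z\|_2^{2+2\lambda/n}\le C\|\nabla z\|_p^p\,\|z\|_1^{(\lambda+p)/n}
\]
therefore yields $Y'\le-cM(k,t)^{-(\lambda+p)/n}Y^{1+\lambda/n}$ after time
$t$. Integrate over $(t,t+\sigma)$ and use $(z-l)_+\le z^2/l$ to get
\[
 M(k+l,t+\sigma)\le Cl^{-1}\sigma^{-n/\lambda}M(k,t)^{1+p/\lambda}
 \qquad(l,\sigma>0).
\]
Let $k_*=C'F^{p/\lambda}\tau^{-n/\lambda}$ and
$M_i=M\bigl((1-2^{-i})k_*,\,t_0+(1-2^{-i})\tau\bigr)$. Then $M_0\le F$
by~\eqref{eq:L1}, and
\[
 M_{i+1}\le(C/C')\,2^{i(\lambda+n)/\lambda}F^{-p/\lambda}M_i^{1+p/\lambda}.
\]
For large $C'=C'(n,p)$, induction gives $M_i\le2^{-i(\lambda+n)/p}F$. Hence
$M(k_*,t_0+\tau)=0$.
\end{proof}

\subsection{Capacity and the Wiener terms}

\begin{definition}\label{def:capacity}
For compact $K\subset D\times\R$ and $a>0$, let
\[
 \mathcal C_a(K,D)=\inf_O\,\sup\{\|f\|_1:
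 f\text{ is a source supported in }O,\ P_Df\le a\},
\]
where $O$ runs over the open sets with $K\subset O\subset D\times\R$. Let
$L,C_*$ be the constants of Lemma~\ref{lem:reflection} below. We call
$q\in(0,a]$ \emph{admissible} at height $a$ and index $j$ if
\[
 \mathcal C_a(K_{j,q},B_{8Lr_j(q)})>C_*m_j(q).
\]
The \emph{Wiener term} $\omega_a(j)$ is the supremum of the admissible $q$,
or zero if there is none.
\end{definition}

Appendix~\ref{app:capacity} shows that $\omega_a(j)$ is the $j$th term of the
series in Theorem~\ref{thm:intrinsic}. This fact plays no part in the proof
of Theorem~\ref{thm:potential}.

To keep the radii small, we use the summable sequence
$\sigma_j=\bigl((8L)^ps_j^{1/2}\bigr)^{1/|p-2|}$. For fixed $a$ and all large
$j$,
\begin{equation}\label{eq:fit}
 8Lr_j(q)\le R_j\qquad\text{whenever }\sigma_j\le q\le2a.
\end{equation}
This follows from $q\ge\sigma_j$ if $p<2$ and from $q\le2a$ if $p>2$.

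\section{Lower bounds for potentials}

We first show that a source of sufficient mass produces a definite lower
bound near the origin. We then add such bounds over many scales. Both steps
treat $p<2$ and $p>2$ together.

\subsection{A lower bound by reflection}

\begin{lemma}\label{lem:reflection}
There are $L>4$, $C_*>0$ and $c_*\in(0,1]$, depending only on $n,p$, with the
following property. Let $q,r>0$ and $s=q^{2-p}r^p$. If $f$ is a source
supported in $B_{2r}\times(-5s,-3s/2)$ and $\|f\|_1\ge C_*qr^n$, then
\[
 P_{B_{8Lr}}f\ge c_*q\qquad\text{on }B_r\times[-s,s].
\]
\end{lemma}
\begin{proof}
\emph{Step 1: Normalization.} We shall find $R\ge4$, $\kappa\in(0,1/8)$ and
$c_0>0$ such that, for every source $f$ of mass one supported in
$B_{2\kappa}\times(-5,-3/2)$,
\begin{equation}\label{eq:normalized}
 u:=P_{B_R}f\ge c_0\qquad\text{on }B_\kappa\times[-1,1].
\end{equation}
This implies the lemma with
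\[
 8L=R/\kappa,\qquad C_*=\kappa^{-\lambda/(p-2)},\qquad
 c_*=\min\{1,c_0\kappa^{-p/(p-2)}\}.
\]
Indeed, after multiplying the given source by a constant at most one, we may
assume that its mass is $C_*qr^n$. If $U$ is its potential, then
$\kappa^{p/(p-2)}q^{-1}U(rx/\kappa,st)$ is the potential in $B_R$ of a source
as in~\eqref{eq:normalized}.

\emph{Step 2: Reflection.} We claim that
\begin{equation}\label{eq:monotone}
 u(y,t)\le u(x,t)\qquad\text{if }x,y\in B_R\text{ and }|y|\ge|x|+4\kappa.
\end{equation}
The hyperplane that bisects the segment from $x$ to $y$ separates $y$ from
the origin. Its distance from the origin is
\[
 \frac{|y|^2-|x|^2}{2|y-x|}\ge\frac{|y|-|x|}2\ge2\kappa.
\]
Let $\Sigma\ni y$ be the cap that it cuts from $B_R$. The cap misses
$B_{2\kappa}$, so $u$ is $p$-parabolic in $\Sigma\times\R$. The mirror image
of $\Sigma$ lies in $B_R$, so the reflection $u^*$ of $u$ is a nonnegative
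superparabolic function in $\Sigma\times\R$. We have $u=u^*$ on the
hyperplane, while $u=0$ on $\partial B_R$ and at $t=-5$. Comparison gives
$u(y,t)\le u^*(y,t)=u(x,t)$.

\emph{Step 3: Half of the mass remains.} By~\eqref{eq:L1}, $\int u(t)\le1$.
Averaging~\eqref{eq:monotone} over $x\in B_{R/4}$ gives
$u\le k:=|B_{R/4}|^{-1}$ for $|y|\ge R/2$. Take $\eta\in C_c^\infty(B_R)$
with $0\le\eta\le1$, $\eta=1$ on $B_{R/2}$ and $|\nabla\eta|\le C/R$. Test
the equation with $\eta$ and use~\eqref{eq:energy} on the support of
$\nabla\eta$. For $|t|\le1$,
\[
 \int u(t)\,dx\ge1-\int_{-5}^1\!\int|\nabla u|^{p-1}|\nabla\eta|
 \ge1-\frac CR\,k^{1/p'}|B_R|^{1/p}\ge1-CR^{-\lambda/p}.
\]
Since $\lambda>0$, we can fix $R$ so that the right-hand side is at least
$1/2$. This choice does not depend on $\kappa$.

\emph{Step 4: The mass is not concentrated.} By Lemma~\ref{lem:smoothing},
$u\le C_1(n,p)$ for $t\ge-1$. For $x\in B_\kappa$ and $|t|\le1$, Step~3
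and~\eqref{eq:monotone} give
\[
 \tfrac12\le\int u(t)\,dy\le C_1|B_{5\kappa}|+|B_R|\,u(x,t).
\]
Choose $\kappa$ with $C_1|B_{5\kappa}|\le1/4$. Then~\eqref{eq:normalized}
holds with $c_0=1/(4|B_R|)$.
\end{proof}

From now on, we write
\[
 J_j=(-5s_j,-3s_j/2)\supset I_j,\qquad G_{j,q}=B_{r_j(q)}\times(-s_j,s_j).
\]

\begin{lemma}\label{lem:increment}
Let $q$ be admissible at height $a$ and index $j$. If $v\ge0$ is
superparabolic in $Q_{j,q}$ and $v\ge a$ on $K_{j,q}$, then $v\ge c_*q$ on
$G_{j,q}$.
\end{lemma}
\begin{proof}
Put $r=r_j(q)$ and let $\eta>0$. The set
$\{v>a-\eta\}\cap(B_{2r}\times J_j)$ is an open neighborhood of $K_{j,q}$. By
admissibility, it supports a source $f$ with $P_{B_{8Lr}}f\le a$ and
$\|f\|_1>C_*qr^n$. Lemmas~\ref{lem:domination} and~\ref{lem:reflection} give
$v+\eta\ge P_{B_{8Lr}}f\ge c_*q$ on $G_{j,q}$. Let $\eta\to0$.
\end{proof}

\subsection{Summing the increments}

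\begin{proposition}\label{prop:lower}
Let $a>0$ and suppose that $\sum_j\omega_a(j)=\infty$.
\begin{enumerate}[(i)]
\item We have $\sum_j\bal^a_{K_j,Q_j}(0,0)=\infty$.
\item Let $H>a$, $\rho>0$, $K=E\cap(\overline B_\rho\times[-\rho,\rho])$ and
$Q=B_{2\rho}\times(-2\rho,2\rho)$. Then $\bal^H_{K,Q}(0,0)>H-a$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\mathcal J$ be the set of sufficiently large $j$ with
$\omega_a(j)>2\sigma_j$. For $j\in\mathcal J$, choose an admissible
$q_j\ge\omega_a(j)/2$, and abbreviate $r_j=r_j(q_j)$, $Q_j'=Q_{j,q_j}$ and
$G_j=G_{j,q_j}$. Then $\sum_{\mathcal J}q_j=\infty$. By~\eqref{eq:fit},
$Q_j'\subset Q_j$ and $K_{j,q_j}\subset K_j$. Lemma~\ref{lem:increment},
applied to every majorant, gives $\bal^a_{K_j,Q_j}\ge c_*q_j$ on the open set
$G_j\ni0$. This proves (i).

For (ii), put $U=\bal^H_{K,Q}$ and suppose that $U(0,0)\le H-a$. We may
assume that every $Q_j'$ lies in $B_\rho\times(-\rho,\rho)$. Let
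$\ell_j=\inf_{Q_j'}U\in[0,H-a]$. If $v$ is a majorant for $U$, then
$v-\ell_j$ is nonnegative in $Q_j'$ and at least $a$ on $K_{j,q_j}$. By
Lemma~\ref{lem:increment},
\[
 U\ge\ell_j+c_*q_j\qquad\text{on }G_j.
\]
Call two indices $i>j$ \emph{nested} if $Q_i'\subset G_j$. In that case
$\ell_i\ge\ell_j+c_*q_j$. For a family of pairwise nested indices, the
intervals $[\ell_j,\ell_j+c_*q_j)\subset[0,H]$ are thus disjoint, and the
increments have sum at most $H/c_*$.

If $i>j$ are not nested, then $i-j\le2$ or $8Lr_i>r_j$. The second inequality
says that $(q_i/q_j)^{p-2}>(8L)^{-p}2^{i-j}$. In both cases,
\begin{equation}\label{eq:unnested}
 \min\{q_i,q_j\}\le C\,2^{-|i-j|/|p-2|}\max\{q_i,q_j\}.
\end{equation}
Now take a finite subset of $\mathcal J$. Pick an index $j$ with the largest
$q_j$, and delete it together with all indices not nested with it.
By~\eqref{eq:unnested}, the deleted increments have sum at most $Cq_j$.
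Repeat until nothing is left. The picked indices are pairwise nested, so the
sum over the whole subset is at most $CH/c_*$. This contradicts
$\sum_{\mathcal J}q_j=\infty$.
\end{proof}

\section{Upper bounds for potentials}

We bound the potential of a sum of sources in terms of their masses in balls
about the origin. We then construct sources that satisfy such mass bounds and
lift $E$ to a fixed height.

\subsection{The potential of a sum of sources}

\begin{theorem}\label{thm:upper}
There is $\epsilon=\epsilon(n,p)\in(0,1]$ with the following property. Let
$D\supset B_2$. For $N\le j\le N'$, let $b_j>0$ satisfy $r_j(b_j)\le1$, and
let $f_j$ be a source supported in $B_1\times J_j$ such that
\begin{equation}\label{eq:mass}
 \iint_{\{|x|\le r_j(q)\}}f_j\,dx\,dt\le\epsilon\,m_j(q)
 \qquad\text{whenever }q\ge b_j\text{ and }r_j(q)\le1.
\end{equation}
Then $u=P_D\bigl(\sum_jf_j\bigr)$ satisfies $u(0,0)\le C\sum_jb_j$.
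\end{theorem}

\begin{proof}[Proof for $p>2$]
Put $\delta=1/(p-2)$. Split $f_j$ into its inner part
$f_j\ind_{\{|x|\le r_j(b_j)\}}$ and the remaining outer part. Let $g$ be the
sum of all outer parts. By~\eqref{eq:mass}, the $j$th outer part has mass at
most $\epsilon\rho^n(\rho^p/s_j)^\delta$ in $B_\rho\times\R$ for every
$\rho\le1$; this mass is zero if $\rho<r_j(b_j)$. Only the indices with
$5s_j>|t|$ contribute before a time $t<0$. Summing a geometric series gives
\begin{equation}\label{eq:outer}
 \int_{-\infty}^t\int_{B_\rho}g\,dx\,dt'
 \le C\epsilon\,\rho^n(\rho^p/|t|)^\delta\qquad(\rho\le1,\ t<0).
\end{equation}

\emph{Step 1: The outer parts do not reach the origin.} Let
$V_\rho=P_D(g\ind_{\{|x|\ge\rho\}})$. We prove by induction over
$\rho=1,\frac12,\frac14,\dots$ that
\begin{equation}\label{eq:vanish}
 V_\rho=0\qquad\text{in }B_{\rho/2}\times(-\infty,0).
\end{equation}
Clearly $V_1=0$. Assume that $V_{2\rho}=0$ in $B_\rho\times(-\infty,0)$, and
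fix $t<0$. By~\eqref{eq:L1} and~\eqref{eq:outer}, for every $t'\le t$,
\[
 \int_{B_\rho}V_\rho(t')\,dx\le\int_D(V_\rho-V_{2\rho})(t')\,dx
 \le S(\rho/4)^n,\qquad S=C\epsilon(\rho^p/|t|)^\delta.
\]
The function $V_\rho$ is $p$-parabolic in $B_\rho\times\R$. Apply
Lemma~\ref{lem:local}(i) with $r=\rho/4$ and $\tau=S^{2-p}r^p$ to obtain
\begin{equation}\label{eq:small}
 V_\rho(y,t)\le C_1\epsilon(\rho^p/|t|)^\delta\qquad(|y|\le3\rho/4,\ t<0).
\end{equation}
For $x_0\in B_{\rho/2}$, consider the classical separable solution
\[
 \Phi(x,t)=\gamma\bigl(|x-x_0|^p/|t|\bigr)^\delta,\qquad
 \gamma^{p-2}=\frac{\delta}{(n+p\delta)(p\delta)^{p-1}}.
\]
It is $p$-parabolic for $t<0$, because
$A(\nabla\Phi)=\delta(n+p\delta)^{-1}|t|^{-1}\Phi\,(x-x_0)$ has divergence
$\delta|t|^{-1}\Phi=\Phi_t$. Fix $\epsilon$ with
$C_1\epsilon\le4^{-p\delta}\gamma$. By~\eqref{eq:small}, $V_\rho\le\Phi$ on
$\partial B_{\rho/4}(x_0)$ at all negative times. Since $V_\rho$ vanishes at
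early times, comparison gives $V_\rho(x_0,t)\le\Phi(x_0,t)=0$ for $t<0$. This
proves~\eqref{eq:vanish}.

Once $\rho<\min_jr_j(b_j)$, we have $V_\rho=P_Dg$. By continuity,
$P_Dg(0,0)=0$.

\emph{Step 2: The inner parts.} Add the inner parts to $g$ one by one. The
$j$th has mass at most $m_j(b_j)$ and vanishes for $t>-s_j$. By
Lemma~\ref{lem:smoothing} and~\eqref{eq:scales}, it raises the potential at
the origin by at most $Cm_j(b_j)^{p/\lambda}s_j^{-n/\lambda}=Cb_j$.
\end{proof}

\begin{proof}[Proof for $\pc<p<2$]
Here $\epsilon=1$ will do. Put $f=\sum_jf_j$, and set $b_i=0$, $f_i=0$ for
integers $i\notin[N,N']$.

\emph{Step 1: Decreasing radii.} Let $\alpha=2^{-1/(2(2-p))}$ and
\[
 d_j=\sum_{i\le j+1}\alpha^{j-i-1}b_i,\qquad
 e_j=\iint_{B_{\rho_j}\times I_j}f\,dx\,dt,\qquad \rho_j=r_j(d_j)
 \qquad(j\ge N-1).
\]
Then $\sum_jd_j\le C\sum_jb_j$. Since $d_{j+1}\ge\alpha d_j$, we have
$\rho_{j+1}\le\vartheta\rho_j$ with $\vartheta=2^{-1/(2p)}$. Moreover,
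$\rho_{N-1}=r_N(b_N)\le1$. The interval $I_j$ meets $J_i$ only if
$|i-j|\le1$. For these $i$, we have $\rho_j=r_i(q)$ with
$q=\alpha^{2(i-j)}d_j\ge b_i$. Hence~\eqref{eq:mass} gives
\begin{equation}\label{eq:ej}
 e_j\le Cd_j\rho_j^n=Cm_j(d_j).
\end{equation}

\emph{Step 2: Raising the level.} Set $k_{N-2}=d_{N-2}=e_{N-2}=0$ and
$k_j=k_{j-1}+C_2(d_{j-1}+d_j)$. We claim that, for large $C_2=C_2(n,p)$,
\begin{equation}\label{eq:excess}
 \int_{B_{\rho_{j+1}}}\bigl(u(x,-2s_j)-k_j\bigr)_+\,dx\le e_j
 \qquad(j\ge N-2).
\end{equation}
This holds for $j=N-2$, because $u=0$ at time $-8s_N$. Assume it for $j-1$,
and let $v\le u$ be the potential of $f-f\ind_{B_{\rho_j}\times I_j}$. Then
$v$ is $p$-parabolic in the interior of $B_{\rho_j}\times I_j$. At the
initial time $-4s_j=-2s_{j-1}$, the integral of $(v-k_{j-1})_+$ over
$B_{\rho_j}$ is at most $e_{j-1}$. For $y\in B_{\rho_{j+1}}$, apply
Lemma~\ref{lem:local}(ii) to $v-k_{j-1}$ with $r=(1-\vartheta)\rho_j$ and
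$\tau=s_{j-1}$. By~\eqref{eq:ej} and~\eqref{eq:scales},
\[
 v(y,-2s_j)-k_{j-1}\le Cs_{j-1}^{-n/\lambda}e_{j-1}^{p/\lambda}
 +C(s_j/\rho_j^p)^{1/(2-p)}\le C_2(d_{j-1}+d_j).
\]
Thus $(u-k_j)_+\le u-v$ on $B_{\rho_{j+1}}\times\{-2s_j\}$,
and~\eqref{eq:L1} gives~\eqref{eq:excess}.

For $j>N'+1$ we have $e_j=0$, so $u(0,-2s_j)\le k_j\le C\sum_ib_i$. Let
$j\to\infty$.
\end{proof}

\subsection{Sources that lift the complement}

Put $E_j=E\cap(\overline B_{1/2}\times I_j)$.

\begin{lemma}\label{lem:sources}
There is $\theta=\theta(n,p)>0$ with the following property. Let
$D\supset B_{16L}$, $a>0$, $j\ge1$ and $b_j>\omega_a(j)$. Then some source
$f_j$ supported in $B_1\times J_j$ satisfies~\eqref{eq:mass} and
$P_Df_j\ge\theta a$ on $E_j$.
\end{lemma}
\begin{proof}
Take $\theta_0$ from Lemma~\ref{lem:amplify} for
$\Lambda=\max\{1,2^{1+\lambda/p}C_*/\epsilon\}$, and put
$\theta=\theta_0c_*/2$. For $k\ge0$, let $q_k=2^kb_j$, $\rho_k=r_j(q_k)$ and
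$D_k=B_{8L\rho_k}$.

Only finitely many $q_k$ are at most $a$, and none of them is admissible. For
each of these, choose an open set $O_k\supset K_{j,q_k}$ such that
\begin{equation}\label{eq:g-bound}
 \|g\|_1\le2C_*m_j(q_k)
\end{equation}
for all sources $g$ supported in $O_k$ with $P_{D_k}g\le a$. As in
\cite[Lemma~5.15]{AP}, we combine these sets into one open neighborhood of
$E_j$,
\[
 O=(B_1\times J_j)\cap\bigcap_{q_k\le a}\bigl(O_k\cup\{|x|>\rho_k\}\bigr).
\]
Lemma~\ref{lem:lift} gives a source $f_j$ supported in $O$ with
$P_Df_j\le2\theta a$ everywhere and $P_Df_j\ge\theta a$ on $E_j$.

Fix any $k$ with $\rho_k\le2$ and put $f=f_j\ind_{\{|x|\le\rho_k\}}$. Since
$D_k\subset D$, we have $P_{D_k}f\le\theta_0c_*a$. Lemma~\ref{lem:amplify}
gives a source $g$ supported in $\supp f$, with $P_{D_k}g\le c_*a$ and
$\|g\|_1\ge\Lambda\|f\|_1$. This $g$ satisfies~\eqref{eq:g-bound}. If
$q_k\le a$, the reason is that $\supp g\subset O_k$. If $q_k>a$, a larger
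mass would give $P_{D_k}g(0,0)\ge c_*q_k>c_*a$ by
Lemma~\ref{lem:reflection}. Therefore
\[
 \iint_{\{|x|\le\rho_k\}}f_j\,dx\,dt\le2^{-\lambda/p}\epsilon\,m_j(q_k).
\]
Finally, let $q\ge b_j$ with $r_j(q)\le1$. It lies between two consecutive
terms of the sequence $(q_k)$; let $q_k$ be the one with the larger radius.
Then $r_j(q)\le\rho_k\le2^{|p-2|/p}\le2$ and
$m_j(q_k)\le2^{\lambda/p}m_j(q)$. This proves~\eqref{eq:mass}.
\end{proof}

\section{Proof of the Wiener criteria}

It remains to transfer the two bounds to Perron solutions.

\subsection{Divergence at every height}

\begin{proposition}\label{prop:regular}
If $\sum_j\omega_a(j)=\infty$ for every $a>0$, then the origin is regular.
\end{proposition}
\begin{proof}
Let $g\in C(\partial\Theta)$ and $\eta>0$. Put $k=g(0)+\eta$ and
$H=2\|g\|_\infty+1$. Choose $\rho$ so that $g\le k$ on
$\partial\Theta\cap\overline Q$, where $Q=B_{2\rho}\times(-2\rho,2\rho)$. Let
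$U=\bal^H_{K,Q}$ be as in Proposition~\ref{prop:lower}(ii). Letting $a\to0$
there gives $U(0,0)=H$. Since $U\le H$ is lower semicontinuous, $U(z)\to H$
as $z\to0$.

In $\Theta\cap Q$, the function $U$ is $p$-parabolic, so
$k+H-U+Ht_+/\rho$ is a continuous weak supersolution. Define
\[
 w=\min\{k+H-U+Ht_+/\rho,\ k+H\}\ \text{ in }\Theta\cap Q,\qquad
 w=k+H\ \text{ in }\Theta\setminus Q.
\]
We have $w=k+H$ for $t\ge\rho$, and $U\to0$ at the parabolic boundary of $Q$.
Hence $w$ is continuous in $\Theta$, and it is superparabolic by pasting.
Since $w\ge k$ and $k+H\ge\sup g$, it belongs to the upper class for $g$.
Thus $\limsup_{z\to0}\upperH g(z)\le k$.

Let $\eta\to0$ and apply the result also to $-g$. This gives
\[
 g(0)\le\liminf_{z\to0}\lowerH g(z)\le\limsup_{z\to0}\upperH g(z)\le g(0),
\]
and the claim follows from $\lowerH g\le\upperH g$.
\end{proof}

\subsection{Convergence at one height}

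\begin{proposition}\label{prop:irregular}
Suppose that $\sum_j\omega_a(j)<\infty$ for some $a>0$, and put $h=\theta a$.
Then $\sum_j\bal^h_{K_j,Q_j}(0,0)<\infty$, and the origin is irregular.
\end{proposition}
\begin{proof}
Take $D\supset B_{16L}$ with $\overline\Theta\subset D\times\R$. Let
$b_j=\omega_a(j)+\sigma_j$, and let $f_j$ be given by
Lemma~\ref{lem:sources}. For large $j$, we have $r_j(b_j)\le1$
by~\eqref{eq:fit}, and $K_j\subset E_j$. Then $P_Df_j$ is a majorant for
$\bal^h_{K_j,Q_j}$. Theorem~\ref{thm:upper} with one source gives
$\bal^h_{K_j,Q_j}(0,0)\le Cb_j$, which proves the first assertion.

By the same theorem, we can fix $N$ so large that
\begin{equation}\label{eq:Wk}
 W_k=P_D(f_N+\dots+f_k)\quad\text{satisfies}\quad W_k(0,0)\le h/2
 \qquad(k\ge N).
\end{equation}
The increasing limit $W$ of the $W_k$ equals $W_k$ for
$t\le t_k:=-5s_{k+1}$. Hence $W$ is continuous and superparabolic in
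$D\times(-\infty,0)$. Since $W\ge P_Df_j$ for $j\ge N$,
\begin{equation}\label{eq:W-on-E}
 W\ge h\qquad\text{on }E\cap\bigl(\overline B_{1/2}\times[-4s_N,0)\bigr).
\end{equation}
Choose $g\in C(\partial\Theta)$ with $g\le h$, $g(0)=h$ and $g=0$ outside
$B_{1/2}\times(-4s_N,4s_N)$. Then $g\le W$ on $\partial\Theta\cap\{t<0\}$.
Comparing $W$ with each lower function gives $\lowerH g\le W$ in
$\Theta\cap\{t<0\}$.

Suppose that the origin is regular. Then $\lowerH g(z)\to h$ as $z\to0$.
Together with~\eqref{eq:W-on-E}, this gives $W\ge3h/4$ on
$B_\rho\times(-\rho,0)$ for some $\rho\in(0,1/2)$. With $\phi$
from~\eqref{eq:bump}, consider
\[
 \varphi(x,t)=\tfrac34h\,\phi(x/\rho)-M(t-t_k).
\]
For a sufficiently large $M$, independent of $k$, this is a subsolution. If
$t_k>-\rho$, it lies below $W_k$ on the parabolic boundary of
$B_\rho\times(t_k,1)$. By~\eqref{eq:kato}, $W_k(0,0)\ge3h/4-M|t_k|$. For
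large $k$, this contradicts~\eqref{eq:Wk}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:potential} and~\ref{thm:intrinsic}]
If $\sum_j\omega_a(j)$ diverges for every $a>0$, then the origin is regular
by Proposition~\ref{prop:regular}, and the series of potentials diverges at
every height by Proposition~\ref{prop:lower}(i). Otherwise,
Proposition~\ref{prop:irregular} shows that the origin is irregular and that
the series of potentials converges at some height. This proves
Theorem~\ref{thm:potential}. With Lemma~\ref{lem:identify} below, it also
proves Theorem~\ref{thm:intrinsic}.
\end{proof}

\appendix
\section{Identification of the capacity}\label{app:capacity}

Let $K\subset Q=D\times(T_1,T_2)$ be compact. By definition,
$\capc_a(K,Q)=\mu(K)$, where $\mu=\bal_t-\Dp\bal$ is the Riesz measure of
$\bal=\bal^a_{K,Q}$. This measure is supported in $K$. We use the following
facts; those on capacity pass from $a=1$ to general $a$ by the scaling
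$u(x,t)\mapsto au(x,a^{p-2}t)$.
\begin{enumerate}[(a)]
\item The number $\capc_a(K,Q)$ is the supremum of $\nu(K)$ over the Radon
measures $\nu\ge0$ supported in $K$ whose solution in $D\times(T_1,\infty)$,
with zero initial and lateral data, is at most $a$. It is continuous along
decreasing sequences of compact sets. See
\cite[Theorem~5.7 and Lemma~5.8]{KKKP} and~\cite[Lemmas~3.2 and~3.3]{MS}.
\item The balayage equals the reduced function almost everywhere
\cite[Lemma~2.16]{MS}.
\item If uniformly bounded weak supersolutions converge almost everywhere,
their Riesz measures converge weakly to that of the limit
\cite[Lemma~2.2]{MS}.
\end{enumerate}

\begin{lemma}\label{lem:identify}
We have $\mathcal C_a(K,D)=\capc_a(K,Q)$.
\end{lemma}
\begin{proof}
For large $k$, let $O_k$ be the open $1/k$-neighborhood of $K$. By (a), a
source $f$ supported in $O_k$ with $P_Df\le a$ has
$\|f\|_1\le\capc_a(\overline{O_k},Q)$. Letting $k\to\infty$ gives
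$\mathcal C_a(K,D)\le\capc_a(K,Q)$.

Conversely, Lemma~\ref{lem:lift} gives sources $f_k$ supported in $O_k$ such
that $P_Df_k\le a$ and $P_Df_k+1/k$ is a majorant. If $v$ is any majorant and
$\eta>0$, then $v+\eta\ge a$ on $O_k$ for large $k$, so $P_Df_k\le v+\eta$ by
Lemma~\ref{lem:domination}. Hence $P_Df_k$ converges pointwise to the reduced
function. By (b) and (c), $\|f_k\|_1\to\mu(K)$. Every neighborhood of $K$
contains $O_k$ for large $k$, and therefore $\mathcal C_a(K,D)\ge\mu(K)$.
\end{proof}

\end{document}
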